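\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}}
\nc{\qg}{\mathfrak{q}} \nc{\fg}{\mathfrak{f}} \nc{\lgo}{\mathfrak{l}}
\nc{\rg}{\mathfrak{r}} \nc{\jg}{\mathfrak{j}} \nc{\cg}{\mathfrak{c}}
\nc{\ug}{\mathfrak{u}} \nc{\vg}{\mathfrak{v}} \nc{\wg}{\mathfrak{w}}
\nc{\spg}{\mathfrak{sp}} \nc{\sug}{\mathfrak{su}} \nc{\sog}{\mathfrak{so}}
\nc{\Spe}{\mathrm{Sp}} \nc{\Spin}{\mathrm{Spin}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\HH}{\mathbb{H}} \nc{\QQ}{\mathbb{Q}}
\nc{\mca}{\mathcal{M}}
\nc{\unm}{\tfrac12} \nc{\unc}{\tfrac14}
\DeclareMathOperator{\ad}{ad} \DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\scalar}{Sc}
\DeclareMathOperator{\ricci}{Rc} \DeclareMathOperator{\kil}{B}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
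\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Local maxima of scalar curvature for non-simple groups]{Local maxima of scalar curvature on homogeneous spaces of non-simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find $G$-stable Einstein metrics, in particular local maxima of the scalar curvature among invariant metrics of fixed volume, on compact homogeneous spaces $M=G/K$ on which no compact simple Lie group acts transitively. The spaces are $\Spe(n)$-bundles over a product of two quaternionic Grassmannians, and the smallest has dimension $243$. We then prove that these are the only $G$-stable Einstein metrics in a large class, with $G$ non-simple and no proper connected normal subgroup transitive. The class contains all normal metrics and all invariant metrics on spaces with multiplicity-free isotropy representation.
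\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The unit volume $G$-invariant Einstein metrics on a compact homogeneous space $M=G/K$ are the critical points of the scalar curvature $\scalar:\mca^G_1\to\RR$ on the manifold of all unit volume $G$-invariant metrics. Such a metric is called {\it $G$-stable} if the Hessian of $\scalar$ is negative definite modulo trivial variations, and {\it $G$-unstable} if the Hessian is positive in some direction (see \cite{L}). A $G$-unstable metric is also linearly unstable in the usual sense.

Many $G$-stable metrics are known for $G$ simple (see \cite{LL,LW1}). The picture for $G$ non-simple is very different. A product of Einstein metrics is unstable, as one sees by expanding one factor and shrinking the other. C.~Wang and M.~Wang \cite{WW} showed that this instability passes to many bundles over products. Instability has also been proved for most known standard Einstein metrics of non-simple groups \cite{GL}, and for the diagonal \cite{LW2} and non-diagonal \cite{Gtr} Einstein metrics found on the spaces $H\times H/\Delta K$.

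Guti\'errez and Lauret \cite[\S5]{GL} asked whether non-simplicity of $G$ always forces $G$-instability. They observed that it does not if a simple factor is allowed to be transitive: their stable examples are the Killing metrics on simple groups $H$, presented as $H\times K/\Delta K$. This leaves the following problem.

\begin{quote}
Is there a $G$-stable Einstein metric on $M=G/K$ such that no simple factor of $G$ acts transitively on $M$?
\end{quote}

We show in this paper that the answer is yes. For integers $n,m\geq1$, consider
\begin{equation}\label{Mnm}
M_{n,m}:=\frac{\Spe(n+m)\times\Spe(n+m)}{\Delta\Spe(n)\times\Spe(m)\times\Spe(m)},\qquad \dim M_{n,m}=n(2n+1)+8nm,
\end{equation}
where $\Spe(n)$ is embedded diagonally and each copy of $\Spe(m)$ lies in its own factor. Let $Q:=-\kil_\ggo$ be minus the Killing form. The $Q$-orthogonal reductive complement is $\pg_1\oplus\pg_2\oplus\fg$, where $\pg_1,\pg_2$ are the tangent spaces of the two Grassmannians and $\fg=\{(Z,-Z):Z\in\spg(n)\}$. We set
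\begin{equation}\label{Phi}
\begin{aligned}
\Phi(n,m):={}&2(2n+1-4m)(n+m+1)^2-(n+1)(2n+1)^2\\
={}&2n^2-(12m^2+4m-3)n-(8m^3+14m^2+4m-1).
\end{aligned}
\end{equation}
This number is positive for $n\geq 6m^2+3m$ and negative for $n\leq 6m^2+2m$. In particular, $\Phi(n,1)>0$ if and only if $n\geq9$.

\begin{theorem}\label{thm1}
Let $M_{n,m}=G/K$ be as in \eqref{Mnm}.
\begin{enumerate}[{\rm (i)}]
\item The metric
$$
g_+:=Q|_{\pg_1}+Q|_{\pg_2}+2t_+Q|_{\fg},\qquad t_+:=\frac{2(n+m+1)+\sqrt{4m^2+2n+2}}{2n+4m+1},
$$
is Einstein. It is $G$-stable if and only if $\Phi(n,m)>0$. Up to scaling, any other $G$-invariant Einstein metric is $G$-unstable (see Proposition \ref{family}).
\item If $\Phi(n,m)>0$, then $g_+$ is de Rham irreducible and no compact simple Lie group acts transitively on the manifold $M_{n,m}$ (see Proposition \ref{nosimple}).
\end{enumerate}
\end{theorem}

Our second result says that these examples are exceptional. Let $G$ be compact, connected and semisimple, with $\ggo=\ggo_1\oplus\dots\oplus\ggo_s$ a sum of simple ideals, and let $K$ be a closed connected subgroup. If $\kg_i$ is the projection of $\kg$ on $\ggo_i$, then the $Q$-orthogonal decompositions
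$$
\ggo_i=\kg_i\oplus\pg_i,\qquad \kg_1\oplus\dots\oplus\kg_s=\kg\oplus\fg
$$
give the reductive complement
\begin{equation}\label{dec}
\pg=\pg_1\oplus\dots\oplus\pg_s\oplus\fg.
\end{equation}
We call $G/K$ {\it minimal} if $\pg_i\ne0$ for all $i$, that is, if no proper connected normal subgroup of $G$ is transitive. A $G$-invariant metric is {\it block-diagonal} if the summands in \eqref{dec} are pairwise orthogonal. No condition is imposed inside the blocks. Every invariant metric is block-diagonal if no two of these summands have an irreducible constituent in common.

\begin{theorem}\label{thm2}
Let $M=G/K$ be minimal, with $G$ non-simple, and let $g$ be a block-diagonal Einstein metric which is not $G$-unstable. Then $(\ggo,\kg)$ is the pair attached to some $M_{n,m}$ with $\Phi(n,m)\geq0$, and $g$ is a multiple of $g_+$ (see \S\ref{class-sec}).
\end{theorem}

\begin{corollary}\label{cor}
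Let $M=G/K$ be minimal, with $G$ non-simple.
\begin{enumerate}[{\rm (i)}]
\item If the isotropy representation is multiplicity-free, then $M$ admits a $G$-stable Einstein metric if and only if $(\ggo,\kg)$ is the pair of some $M_{n,m}$ with $\Phi(n,m)>0$. In that case the metric is unique up to scaling and $\dim M\geq243$.
\item Every block-diagonal Einstein metric on $M$ is $G$-unstable if $s\geq3$, if some $\ggo_i$ is not symplectic, or if $\dim M<243$.
\item Every normal Einstein metric on $M$ is $G$-unstable.
\end{enumerate}
\end{corollary}

Two questions are not addressed here. We do not treat metrics which are not block-diagonal, and we make no claim on the stability of $g_+$ under non-invariant deformations.

The proof of Theorem \ref{thm2} compares two estimates for the part of the isotropy algebra that one simple factor shares with the others. The Einstein equations bound its size from above, and stability bounds it from below. The two bounds are compatible only if the isotropy representation contains a constituent whose Casimir constant is less than half that of the adjoint representation, by a margin which only the defining representation of $\Spe(n)$ attains.

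After some preliminaries in \S\ref{preli}, we study the spaces $M_{n,m}$ in \S\ref{family-sec}. The two estimates are proved in \S\ref{est-sec} and the classification is completed in \S\ref{class-sec}.

\section{Preliminaries}\label{preli}

\subsection{Variations of scalar curvature}
Let $g$ be a $G$-invariant metric on $M=G/K$ and let $\ggo=\kg\oplus\qg$ be any reductive decomposition, not necessarily $Q$-orthogonal. Given an $\Ad(K)$-equivariant $g$-symmetric map $A$ of $\qg$, we take a $g$-orthonormal basis $\{X_a\}$ with $AX_a=\alpha_aX_a$ and write
$$
\mu_{abc}:=g([X_a,X_b]_\qg,X_c).
$$
For subspaces $\ug,\vg,\wg$ spanned by basis vectors, $\mu(\ug,\vg;\wg)$ denotes the sum of $\mu_{abc}^2$ over $X_a\in\ug$, $X_b\in\vg$, $X_c\in\wg$. By \cite[7.39]{Bss}, the metrics $g_t:=g(e^{tA}\cdot,\cdot)$ satisfy
\begin{equation}\label{sc}
\scalar(g_t)=\unm\sum_a e^{-t\alpha_a}Q(X_a,X_a)-\unc\sum_{a,b,c}e^{t(\alpha_c-\alpha_a-\alpha_b)}\mu_{abc}^2.
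\end{equation}

The following is a form of the second variation formula in \cite{L,LW1}.

\begin{lemma}\label{var}
If $\ricci(g)=\rho g$, then $\rho>0$ and
\begin{equation}\label{first}
\rho\tr A=\unm\sum_a\alpha_aQ(X_a,X_a)+\unc\sum_{a,b,c}(\alpha_c-\alpha_a-\alpha_b)\mu_{abc}^2.
\end{equation}
The Hessian of $\scalar$ in the direction of the traceless part of $A$ equals
\begin{equation}\label{second}
\rho\left(\tr A^2-\frac{(\tr A)^2}{\dim M}\right)-E(A),\qquad E(A):=\unm\sum_{a,b,c}(\alpha_c-\alpha_a)(\alpha_c-\alpha_b)\mu_{abc}^2.
\end{equation}
In particular, if $g$ is not $G$-unstable, then \eqref{second} is $\leq0$ for every $A$.
\end{lemma}

\begin{proof}
We have $\rho>0$ by Bochner's theorem, since $G$ is semisimple. The derivative of \eqref{sc} at $t=0$ is $-\rho\tr A$, which gives \eqref{first}. Differentiating twice and using \eqref{first} for $A^2$, we obtain $\rho\tr A^2-E(A)$. Finally, $E(A)$ does not change when a multiple of the identity is added to $A$.
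\end{proof}

\subsection{A complement adapted to one factor}\label{adapted}
Assume that $G/K$ is minimal and $g$ is block-diagonal, and fix an index $i$. There is a $Q$-orthogonal decomposition in ideals
$$
\kg_i=(\kg\cap\ggo_i)\oplus\lgo,\qquad \lgo=\lgo_0\oplus\lgo_1\oplus\dots\oplus\lgo_p,
$$
where $\lgo_0$ is abelian and the other $\lgo_e$ are simple. The projection of $\lgo$ on $\fg$ along $\kg$ is injective. Let $\rg$ be the sum of the $\pg_j$, $j\ne i$, and the $g$-orthogonal complement in $\fg$ of the image of $\lgo$. Then
\begin{equation}\label{q}
\qg:=\pg_i\oplus\lgo\oplus\rg
\end{equation}
is a $g$-orthogonal decomposition of a reductive complement. The $\lgo_e$ are pairwise $g$-orthogonal as well.

Note that $\kg\oplus\lgo\oplus\rg=\kg_i\oplus\bigoplus_{j\ne i}\ggo_j$ is a subalgebra, and each of its elements acts on $\ggo_i$ as some element of $\kg$ does. Hence:
\begin{enumerate}[{\small$\bullet$}]
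\item $[\lgo\oplus\rg,\lgo\oplus\rg]$ has no $\pg_i$-component.
\item For $Y\in\lgo\oplus\rg$, the map $\ad Y$ preserves $\pg_i$ and each $\lgo_e$, and it is $g$-skew on them.
\item $[\pg_i\oplus\lgo,\pg_i\oplus\lgo]\subset\ggo_i$ has no $\rg$-component.
\end{enumerate}

We set $f_e:=\dim\lgo_e$ and define $a_e$ by $\kil_{\lgo_e}=a_e\kil_\ggo|_{\lgo_e}$, so $a_0=0$. For $e\geq1$ one has $g|_{\lgo_e}=z_eQ|_{\lgo_e}$ for some $z_e>0$.

Let $C_e:=-\sum(\ad Z|_{\pg_i})^2$ be the Casimir operator of $\lgo_e$, where $Z$ runs over a $Q$-orthonormal basis of $\lgo_e$. Then $\tr C_e=f_e(1-a_e)$. Also $\sum_eC_e\leq\unm I$. Indeed, for $X\in\pg_i$, the number $Q(X,X)$ is the squared $Q$-norm of $\ad X$, and the blocks $\lgo\to\pg_i$ and $\pg_i\to\lgo$ each contribute $\sum_eQ(C_eX,X)$. Thus
\begin{equation}\label{dimb}
\dim\pg_i\geq2\sum_{e\geq0}f_e(1-a_e),
\end{equation}
with equality only if $\sum_eC_e=\unm I$.

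Write $Q=g(P\cdot,\cdot)$ on $\pg_i$. Since $P$ commutes with $\ad\lgo$ and $Q([X,Y],Z)=g(P[Z,X],Y)$, we obtain
\begin{equation}\label{ppl}
\mu(\pg_i,\pg_i;\lgo_e)=z_e\tr(C_eP^2),\qquad e\geq1.
\end{equation}

For $e\geq 1$ we also consider the $Q$-orthogonal decomposition $\ggo_i=\lgo_e\oplus\cg_e\oplus\jg_e$, where $\cg_e$ is the centralizer of $\lgo_e$ in $\ggo_i$. Then $0\ne\jg_e\subset\pg_i$, and $\jg_e$ is the sum of the non-trivial $\lgo_e$-submodules of $\pg_i$. We denote by $\kappa_e$ the least eigenvalue of $C_e$ on $\jg_e$.

\subsection{Casimir constants}\label{cas}
Normalize the invariant form of a simple Lie algebra so that long roots have squared length $2$. The adjoint representation then has Casimir constant $2h$, where $h$ is the dual Coxeter number. The least Casimir constant $c_{\min}$ of a non-trivial irreducible representation is attained at a fundamental weight and is as follows.
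$$
\begin{array}{c|c|c|c|c|c|c|c|c}
&\sug(n)&\spg(n)&\sog(n),\ n\geq7&G_2&F_4&E_6&E_7&E_8\\ \hline
h&n&n+1&n-2&4&9&12&18&30\\
c_{\min}&n-\frac1n&n+\frac12&\min\{n-1,\frac{n(n-1)}8\}&4&12&\frac{52}3&\frac{57}2&60
\end{array}
$$
For $\spg(n)$, $n\geq2$, we use in addition the following standard fact.
\begin{enumerate}
\item[(S)] Any non-trivial irreducible complex representation other than $\CC^{2n}$ has Casimir constant $\geq2n$ and dimension $\geq2n^2-n-1$. Its Dynkin index is therefore $\geq2n-2$, if $\CC^{2n}$ is given index $1$.
\end{enumerate}

Let $h_e$ be the dual Coxeter number of $\lgo_e$, $e\geq1$, and let $N_e$ be the product of the dual Coxeter number of $\ggo_i$ and the Dynkin index of $\lgo_e\subset\ggo_i$. Then $m_e:=N_e-h_e$ is a positive integer, $\jg_e\otimes\CC$ has index $2m_e$, and
$$
a_e=\frac{h_e}{N_e},\qquad\kappa_e=\frac{c_e}{2N_e},
$$
where $c_e$ is the least Casimir constant occurring in $\jg_e$. It follows that
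\begin{equation}\label{eps}
1-2a_e\kappa_e=2(1-a_e)+\epsilon_e,\qquad \epsilon_e:=\frac{h_e(h_e-c_e)-m_e^2}{N_e^2}.
\end{equation}
We set $\epsilon_0:=-1$. The table and (S) give:
\begin{equation}\label{except}
\epsilon_e>0\quad\Longrightarrow\quad\lgo_e=\spg(n),\quad \jg_e\mbox{ contains }\HH^n,\quad n\geq2m_e^2.
\end{equation}
Indeed, $h_e(h_e-c_e)\leq1$ for $\sug(n)$, it equals $\frac{n+1}2$ for $\spg(n)$ if $\HH^n$ occurs, and it is $\leq0$ in all other cases.

\section{Stable Einstein metrics}\label{family-sec}

We study in this section the spaces $M_{n,m}$. We use the notation
\begin{equation}\label{not}
N:=n+m+1,\qquad \nu:=n+\unm,\qquad f:=n(2n+1),\qquad d:=4nm.
\end{equation}
The summands $\pg_1,\pg_2,\fg$ are irreducible and pairwise inequivalent, of dimensions $d,d,f$. Any invariant metric therefore has the form
$$
g=x_1Q|_{\pg_1}+x_2Q|_{\pg_2}+2zQ|_\fg,
$$
and there are no trivial variations.

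\begin{proposition}\label{family}
The metric $g_+$ is Einstein. It is $G$-stable if $\Phi(n,m)>0$, $G$-unstable if $\Phi(n,m)<0$, and neither if $\Phi(n,m)=0$. Any $G$-invariant Einstein metric on $M_{n,m}$ which is not a multiple of $g_+$ is $G$-unstable.
\end{proposition}

\begin{remark}
The normalized Ricci flow on $\mca^G_1$ is the gradient flow of $\scalar$, so for $\Phi>0$ the metric $g_+$ attracts an open set of invariant metrics. It is not a global maximum: $\scalar\to\infty$ as $z\to0$ with $x_1=x_2$ and fixed volume (see \eqref{scM}).
\end{remark}

\begin{remark}
The first example is $M_{9,1}$, an $\Spe(9)$-bundle over $\HH P^9\times\HH P^9$, with $t_+=\frac{22+2\sqrt6}{23}$. It is preceded by a near miss, as $\Phi(8,1)=-1$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{family}]
We use the complement $\qg=\pg_1\oplus\lgo\oplus\pg_2$, where $\lgo=(\spg(n),0)$ and $g|_\lgo=zQ$. Here $a=\frac{n+1}N$, and $\spg(n)$ has Casimir constant $\kappa=\frac{\nu}{2N}$ on each $\pg_i$, so $d\kappa=f(1-a)$. The only nonzero sums are
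\begin{gather*}
\mu(\pg_i,\pg_i;\lgo)=\frac{d\kappa z}{x_i^2}\quad(i=1,2),\qquad \mu(\lgo,\lgo;\lgo)=\frac{fa}z,\\
\mu(\lgo,\pg_1;\pg_1)=\mu(\pg_1,\lgo;\pg_1)=\frac{f(1-a)}z.
\end{gather*}
By \eqref{sc},
\begin{equation}\label{scM}
\scalar(g)=\frac{fa}{4z}+\sum_{i=1}^2\left(\frac d{2x_i}-\frac{d\kappa z}{4x_i^2}\right).
\end{equation}
If $t_i:=z/x_i$ and $\Lambda:=4N\rho z$, then $\ricci(g)=\rho g$ is therefore equivalent to
\begin{equation}\label{Ein}
\Lambda=2Nt_1-\nu t_1^2=2Nt_2-\nu t_2^2=n+1+m(t_1^2+t_2^2).
\end{equation}
For the map $A$ with eigenvalues $y_1,y_2,0$ on $\pg_1,\pg_2,\lgo$, the Hessian \eqref{second} is $\rho d$ times
\begin{equation}\label{hess}
(1-u_1)y_1^2+(1-u_2)y_2^2-\eta(y_1+y_2)^2,\qquad u_i:=\frac{\nu t_i^2}\Lambda,\quad \eta:=\frac d{\dim M}\in(0,1).
\end{equation}
The traceless parts of these maps exhaust $T_g\mca_1^G$.

If $t_1\ne t_2$, then they are the two roots of $\nu t^2-2Nt+\Lambda$. Hence $\Lambda=\nu t_1t_2$ and $u_1=1/u_2\ne1$. The determinant of \eqref{hess} is $(1-\eta)(2-u_1-u_2)<0$, so $g$ is $G$-unstable.

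If $t_1=t_2=t$, then \eqref{Ein} reads
$$
q(t):=(\nu+2m)t^2-2Nt+n+1=0.
$$
Since $N^2-(n+1)(\nu+2m)=m^2+\frac{n+1}2$, there are two positive roots, and the larger one is $t_+$. The form \eqref{hess} is negative definite if $u_1>1$, degenerate and negative semidefinite if $u_1=1$, and positive on $(1,-1)$ if $u_1<1$. By \eqref{Ein}, $u_1-1$ has the sign of $t-N/\nu$.

Now $N/\nu$ lies to the right of the vertex of $q$. So the smaller root is less than $N/\nu$, and $t_+-N/\nu$ has the sign of
$$
-4\nu^2q(N/\nu)=4(\nu-2m)N^2-4(n+1)\nu^2=\Phi(n,m).
$$
This concludes the proof.
\end{proof}

\begin{proposition}\label{nosimple}
If $\Phi(n,m)>0$, then $g_+$ is de Rham irreducible and no compact simple Lie group acts transitively on $M=M_{n,m}$.
\end{proposition}

\begin{proof}
The manifold $M$ is simply connected and $G$ preserves its de Rham factors. If there were more than one, rescaling them at fixed volume would show that $g_+$ is $G$-unstable.

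Let $r:=n+m\geq10$. We have $\pi_j(K)\otimes\QQ=0$ for $j\geq4r-4$. Thus $\pi_j(M)\otimes\QQ$ has dimension $2$ for $j=4r-1$ and vanishes for $j>4r-1$.

Suppose that $M=S/S'$ with $S$ compact, simple and simply connected. In odd degrees, $\pi_j(S)\otimes\QQ\to\pi_j(M)\otimes\QQ$ is onto. So $S$ has the exponent $2r-1$ twice, which forces $S=\Spin(4r)$. Since $\pi_{8r-5}(S)\otimes\QQ\ne0$ and $\pi_{8r-5}(M)\otimes\QQ=0$, some simple factor of $S'$ has the exponent $4r-3\geq37$. Its rank is at most $2r$, so it is of type $B$, $C$ or $D$ and has dimension at least $(2r-1)(4r-1)$. This gives $\dim M\leq4r-1<8nm$, a contradiction.
\end{proof}

Theorem \ref{thm1} follows from the two propositions.

\section{Estimates for one simple factor}\label{est-sec}

Let $g$ be a block-diagonal metric on a minimal space $G/K$, with $\ricci(g)=\rho g$. We fix $i$, keep the notation of \S\ref{adapted} and set
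$$
\beta_0:=0,\qquad\beta_e:=\frac{a_e}{4\rho z_e}\quad(e\geq1),\qquad W:=\sum_{e\geq0}f_e(1-\beta_e),
$$
$$
b:=\dim\pg_i,\qquad D:=\dim\rg.
$$
Note that $\rho\beta_e$ is the Einstein constant of the bi-invariant metric defined by $g|_{\lgo_e}$.

\begin{lemma}\label{fibre}
For each $e\geq0$, \ $\mu(\pg_i,\pg_i;\lgo_e)+\mu(\rg,\rg;\lgo_e)=4\rho f_e(1-\beta_e)$.
\end{lemma}

\begin{proof}
We apply \eqref{first} to the projection on $\lgo_e$. Let $T:=\sum_{X_a\in\lgo_e}Q(X_a,X_a)$, so that $a_eT=4\rho f_e\beta_e$. By the bracket relations in \S\ref{adapted}, the terms with a nonzero coefficient $\alpha_c-\alpha_a-\alpha_b$ are:
\begin{enumerate}[{\small$\bullet$}]
\item the two sums in the statement, with coefficient $1$;
\item $\mu(\lgo_e,\lgo_e;\lgo_e)=a_eT$, with coefficient $-1$;
\item $\mu(\lgo_e,\pg_i;\pg_i)=\mu(\pg_i,\lgo_e;\pg_i)=(1-a_e)T$, with coefficient $-1$.
\end{enumerate}
Hence $\rho f_e=\unc a_eT+\unc\left(\mu(\pg_i,\pg_i;\lgo_e)+\mu(\rg,\rg;\lgo_e)\right)$.
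\end{proof}

The next lemma bounds $z_e$ from above. The argument is of the kind used for non-existence results in \cite{WZ,Bhm}.

\begin{lemma}\label{upper}
Let $e\geq1$, and let $L_e:=\unm\mu(\jg_e,\jg_e;\cg_e\cap\qg\cap(\pg_i\oplus\lgo))\geq0$. Then
$$
\beta_e\geq2a_e\kappa_e\left(1+\frac{L_e}{\rho\dim\jg_e}\right).
$$
\end{lemma}

\begin{remark}\label{Lint}
The number $2L_e$ is the sum of the squared $g$-norms of the $\cg_e$-components of the brackets $[X_a,X_b]$, $X_a,X_b\in\jg_e$, viewed as tangent vectors. It does not depend on the complement used.
\end{remark}

\begin{proof}[Proof of Lemma \ref{upper}]
We apply \eqref{first} to the projection on $\jg_e$. The $g$-orthogonal complement of $\jg_e$ in $\qg$ spans, together with $\kg$, the subalgebra $\lgo_e\oplus\cg_e\oplus\bigoplus_{j\ne i}\ggo_j$, which normalizes $\jg_e$. So only terms with $X_a,X_b\in\jg_e$ contribute. Their coefficient is $-1$ if $X_c\in\jg_e$ and $-2$ otherwise. Discarding the former and using \eqref{ppl}, we get
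$$
\rho\dim\jg_e+L_e\leq\unm\tr\left((P-z_eC_eP^2)|_{\jg_e}\right)\leq\unm\tr\left((P-z_e\kappa_eP^2)|_{\jg_e}\right)\leq\frac{\dim\jg_e}{8z_e\kappa_e}.
$$
This is the stated inequality.
\end{proof}

For the opposite bound we expand $\pg_i$ and shrink $\rg$. This adapts the variations used for bundles over products in \cite{WW}.

\begin{lemma}\label{lower}
If $g$ is not $G$-unstable, then
\begin{equation}\label{test}
2W\geq b+D-\frac{(D-b)^2}{\dim M}.
\end{equation}
In particular, $W\geq b$ if $D\geq b$.
\end{lemma}

\begin{proof}
Let $A$ have eigenvalues $1,0,-1$ on $\pg_i,\lgo,\rg$. A term of $E(A)$ vanishes unless $X_c$ lies in an eigenspace containing neither $X_a$ nor $X_b$. By \S\ref{adapted}, the only such terms are those in $\mu(\pg_i,\pg_i;\lgo)$ and $\mu(\rg,\rg;\lgo)$. Thus $E(A)=2\rho W$ by Lemma \ref{fibre}, and \eqref{test} follows from Lemma \ref{var}. If $D\geq b$, then $(D-b)^2/\dim M\leq D-b$.
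\end{proof}

\begin{proposition}\label{symp}
If $W\geq b$, then there exist $n,m$ with $n\geq2m^2$ and $n\geq4$ such that $\ggo_i=\spg(n+m)$ and one of the ideals $\lgo_e$ is the standard block $\spg(n)$.
\end{proposition}

\begin{proof}
By Lemma \ref{upper}, \eqref{eps} and \eqref{dimb},
$$
W\leq2\sum_{e\geq0}f_e(1-a_e)+\sum_{e\geq0}f_e\epsilon_e\leq b+\sum_{e\geq0}f_e\epsilon_e.
$$
Suppose that $\epsilon_e\leq0$ for all $e$. Then equality holds throughout. So $\lgo\ne0$, $\lgo_0=0$, $\sum C_e=\unm I$, and $\epsilon_e=L_e=0$ for all $e\geq1$. From $\epsilon_1=0$ we get $c_1<h_1$, and so $\kappa_1<\unm$. Since $\sum C_e=\unm I$, some other ideal $\lgo_e$ acts non-trivially on $\jg_1$. Then $[\jg_1,\jg_1]$ has a nonzero component in $\lgo_e\subset\cg_1$, which contradicts $L_1=0$.

We may thus assume that $\epsilon_1>0$. By \eqref{except}, $\lgo_1=\spg(n)$, $\jg_1$ contains $\HH^n$, and $n\geq2m^2$, where $m:=m_1$. The complexification of $\HH^n$ has index $2$, so the rest of $\jg_1$ has index at most $2m-2<2n-2$. By (S), $\jg_1$ is the sum of $m$ copies of $\HH^n$.

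The element $-1\in\Spe(n)$ therefore acts as $-I$ on $\jg_1$, and $(\ggo_i,\lgo_1\oplus\cg_1)$ is a symmetric pair. In Cartan's list (see \cite[7.102]{Bss}), the only pairs with $\ggo_i$ simple whose isotropy algebra has an ideal $\spg(n)$, $n\geq2$, acting as a multiple of $\HH^n$ are the quaternionic Grassmannians. Hence $\ggo_i=\spg(n+m)$ and $\cg_1=\spg(m)$.

Assume finally that $n\leq3$, so that $m=1$. The rest of $\lgo$ is $0$, $\RR$ or $\spg(1)$, and in the last case it has $2a_e\kappa_e=3/(n+2)^2$. Lemma \ref{upper} gives
$$
W\leq n(2n+1)\left(1-\frac{(n+1)(2n+1)}{2(n+2)^2}\right)+3-\frac9{(n+2)^2}.
$$
The right-hand side is $7.75$ for $n=2$ and $11.88$ for $n=3$. This contradicts $W\geq b\geq4n$.
\end{proof}

\section{Classification}\label{class-sec}

We now prove Theorem \ref{thm2}. Let $g$ be a block-diagonal Einstein metric which is not $G$-unstable, with $s\geq2$. Order the factors so that $\dim\pg_1$ is minimal, and apply \S\ref{est-sec} with $i=1$. Since
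\begin{equation}\label{Dsum}
D\geq\dim\pg_2+\dots+\dim\pg_s\geq b,
\end{equation}
Lemma \ref{lower} and Proposition \ref{symp} give
$$
\ggo_1=\spg(n+m),\qquad\lgo_1=\spg(n),\qquad n\geq\max\{4,2m^2\}.
$$
In particular, $n\geq2m+2$ and $n\geq3m+1$. With $N,f,d$ as in \eqref{not}, we have $b\geq d$ and $2n\geq N$. We write $\beta:=\beta_1$ and
$$
\theta:=2a_1\kappa_1=\frac{(n+1)(2n+1)}{2N^2},\qquad\sigma:=2f(1-\theta)-2d.
$$
It follows from \eqref{eps} and $2n+1=2N-(2m+1)$ that
\begin{equation}\label{sigma}
\sigma=\frac{f(n+1-2m^2)}{N^2}-\frac{4nm(2m+1)}N.
\end{equation}

\subsection{The other factors}

\begin{lemma}\label{two}
We have $s=2$, $\ggo_2=\spg(n+m)$ and $\kg=\Delta\spg(n)\oplus\kg'$, where $\kg'\subset\spg(m)\oplus\spg(m)$.
\end{lemma}

\begin{proof}
The ideals of $\lgo$ other than $\lgo_1$ lie in $\spg(m)$, so $W\leq f(1-\theta)+m(2m+1)$ by Lemma \ref{upper}. Using \eqref{sigma}, $2n\geq N$ and $f<2N^2$, we obtain
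\begin{equation}\label{Wup}
2W<2d+2(n-1).
\end{equation}
Let $y:=D-d\geq D-b\geq0$ and $X:=f+2d\geq n(2n+9)$. Since $\dim M\geq X+y$, inequality \eqref{test} gives
$$
2W\geq2d+y-\frac{y^2}{X+y}=2d+\frac{Xy}{X+y}.
$$
If $y\geq2n$, the last fraction is at least $\frac{2n(2n+9)}{2n+11}>2n-2$, contradicting \eqref{Wup}. Therefore
$$
D<4nm+2n.
$$
As $\dim\pg_j\geq4nm$ for all $j$, it follows from \eqref{Dsum} that $s=2$.

The simple ideal of $\kg$ which projects onto $\lgo_1$ is not contained in $\ggo_1$. So it projects isomorphically onto an ideal $\spg(n)$ of $\kg_2$. The non-trivial $\spg(n)$-submodules of $\pg_2$ have total dimension less than
$$
4nm+2n\leq2n^2-2n\leq2n^2-n-1.
$$
By (S), their sum consists of $m'$ copies of $\HH^n$, with $1\leq m'\leq m$. As in the proof of Proposition \ref{symp}, $\ggo_2=\spg(n+m')$. If $m'<m$, then
$$
\dim\pg_2\leq4nm'+m'(2m'+1)<4nm\leq\dim\pg_1,
$$
which contradicts the choice of the first factor. Thus $m'=m$. The rest of $\kg$ centralizes both copies of $\spg(n)$.
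\end{proof}

\subsection{The remaining isotropy}
By Lemma \ref{two}, $\rg=\pg_2$ and there is a $g$-orthogonal decomposition
$$
\qg=\jg^1\oplus\jg^2\oplus\lgo_1\oplus\wg.
$$
Here $\jg^i\subset\ggo_i$ is the $d$-dimensional tangent space of the Grassmannian, and $\wg$ is a complement of $\kg'$ in $\spg(m)\oplus\spg(m)$. We set
$$
\omega:=\dim\wg,\qquad L^i:=\unm\mu(\jg^i,\jg^i;\wg),\qquad L^*:=\max\{L^1,L^2\},
$$
$$
\gamma:=\frac{2f\theta}d=\frac{n+1}m\left(\frac{2n+1}{2N}\right)^2.
$$
Since $\frac{n+1}m\geq\frac92$ and $\frac34\leq\frac{2n+1}{2N}<1$, we have
\begin{equation}\label{gam}
0<\gamma-2<\frac nm.
\end{equation}

\begin{lemma}\label{L}
The following inequalities hold:
\begin{enumerate}[{\rm (i)}]
\item $L^1+L^2\geq\rho\,\omega\left(1-\frac mn\right)$.
\item $(\gamma-2)L^*\leq\rho\sigma$.
\item $L^*<2m\rho\left(1-\frac mn\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the projection $A$ on $\wg$ one has $E(A)=L^1+L^2$. Part (i) follows from Lemma \ref{var}, since
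$$
\frac\omega{\dim M}\leq\frac{2m(2m+1)}{n(2n+1)}\leq\frac mn.
$$

Now let $A$ be $1$ on $\jg^1$, $-1$ on $\jg^2$ and $0$ on $\lgo_1\oplus\wg$. By Lemmas \ref{fibre} and \ref{var},
\begin{equation}\label{pm}
E(A)=2\rho f(1-\beta)+L^1+L^2\geq2\rho d.
\end{equation}
For $Z\in\spg(n)$, the vectors $(Z,0)$ and $(0,-Z)$ agree modulo $\kg$. So the number $\beta$ is the same whether it is computed in the first or in the second factor. Lemma \ref{upper}, applied to both factors (see Remark \ref{Lint}), gives $\beta\geq\theta\left(1+\frac{L^*}{\rho d}\right)$. Substituting in \eqref{pm} yields $\gamma L^*-L^1-L^2\leq\rho\sigma$, which implies (ii).

Finally, $2m\gamma>f(n+1)/N^2$, so \eqref{sigma} gives
$$
2m\gamma-\sigma>\frac{4nm(2m+1)}N\geq6m.
$$
By (ii), $L^*<2m\rho\left(1-\frac1{\gamma-2}\right)$, and (iii) follows from \eqref{gam}.
\end{proof}

\begin{lemma}\label{rest}
$\kg'=\spg(m)\oplus\spg(m)$.
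\end{lemma}

\begin{proof}
By Lemma \ref{L}, (i) and (iii), we have $\omega<4m$, and $\omega<2m$ if some $L^i$ vanishes. Recall that the least codimension of a proper subalgebra of $\spg(m)$ is $2$ for $m=1$ and $4m-4$ for $m\geq2$, so it is always $\geq2m$.

If $\kg'$ contains one of the two copies of $\spg(m)$, then the corresponding $L^i$ vanishes. Hence $\omega<2m$, and so $\omega=0$.

Suppose that $\kg'$ contains neither copy. Since $\omega<4m$, it projects onto at least one of them. It meets that copy in a proper ideal, which is zero, so $\kg'$ is the graph of an automorphism. Then $\omega=m(2m+1)<4m$. Thus $m=1$ and $\kg'=\Delta\spg(1)$, and it remains to exclude this case.

Here $\lgo=\spg(n)\oplus\spg(1)$, $\wg=\lgo_2=\spg(1)$, $\pg_i=\jg^i$ and $g|_{\pg_i}=x_iQ$. By Lemma \ref{fibre}, $L^1+L^2=6\rho(1-\beta_2)$. Lemma \ref{L}, (i) and (iii), then give $\frac38\leq1-\beta_2<\frac23$, and so $\beta_2(1-\beta_2)>\frac29$. On the other hand, Lemma \ref{fibre} and \eqref{ppl} give
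$$
\beta_e(1-\beta_e)=\frac{a_e(1-a_e)}{16\rho^2}\left(\frac1{x_1^2}+\frac1{x_2^2}\right),\qquad e=1,2,
$$
where $a_1=\frac{n+1}{n+2}$ and $a_2=\frac2{n+2}$. Therefore
$$
\frac19<\frac{n+1}{2n}\,\beta_2(1-\beta_2)=\beta(1-\beta)\leq1-\theta=\frac{5n+7}{2(n+2)^2}<\frac5{2(n+2)},
$$
which implies that $n\leq20$.

But Lemma \ref{L}, (i) and (ii), together with \eqref{gam}, show that
$$
\sigma\geq\tfrac32\left(1-\tfrac1n\right)(\gamma-2)>\tfrac32(\gamma-3).
$$
Multiplied by $8(n+2)^2$, this becomes $4n^2(n-23)>71n-141$, which is false for $4\leq n\leq23$. This contradiction concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{two} and \ref{rest}, $(\ggo,\kg)$ is the pair attached to $M_{n,m}$. By Proposition \ref{family}, $g$ is a multiple of $g_+$ and $\Phi(n,m)\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Parts (i) and (ii) follow from Theorems \ref{thm1} and \ref{thm2}, since $\Phi(n,m)\geq0$ implies $n\geq9$ and hence $\dim M_{n,m}\geq243$.

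Normal metrics are block-diagonal, because the subspaces $\pg_1,\dots,\pg_s$ and $\kg_1\oplus\dots\oplus\kg_s$ are pairwise orthogonal for every bi-invariant inner product. A normal metric on $M_{n,m}$ with $x_1=x_2$ is a multiple of the standard metric, so it has $t_1=t_2=\unm$. On the other hand, $t_+\geq N/\nu>1$ if $\Phi(n,m)\geq0$. Thus $g_+$ is not normal in that case, and part (iii) follows from Theorem \ref{thm2}.
\end{proof}

\end{document}
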